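\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\let\sp\relax
\DeclareMathOperator{\sp}{sp}
\DeclareMathOperator{\so}{so}
\let\o\relax
\DeclareMathOperator{\o}{o}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ini}{in}
\newcommand{\la}{\lambda}
\newcommand{\x}{\mathbf{x}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Equalities among skew characters]{Equalities among skew symplectic and orthogonal characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is an open problem to decide which skew shapes share a skew Schur function. We study this question for the skew symplectic and orthogonal characters of Koike and Terada. Each of them is the product of a skew Schur polynomial and one further factor, which comes from the columns that interact with a reflecting wall. We prove that the character determines the shape of these columns. In the odd orthogonal case this holds in every rank, up to complementation and apart from an explicit list of resonances. In the symplectic and even orthogonal cases it holds when all columns are shorter than a third of the rank, apart from one twofold ambiguity in the latter case. The shapes may be arbitrarily wide. For universal characters this reduces the equality problem to the one for skew Schur functions.
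\end{abstract}

\maketitle

\section{Introduction}

When an irreducible representation of a classical group is restricted to a smaller group of the same type, the multiplicity spaces are again representations of a classical group. Their characters are indexed by skew shapes. For the general linear groups they are the skew Schur polynomials, and for the symplectic and orthogonal groups they are the skew characters of Koike and Terada \cite{KT}. A basic question about any such family is which of its members coincide.

For skew Schur functions this question has a long history. A shape and its rotation through $180^\circ$ always have the same function, and there are many further coincidences. Billera, Thomas and van Willigenburg \cite{BTvW} classified those among ribbons. Reiner, Shaw and van Willigenburg \cite{RSvW} reduced the general problem to connected shapes and found new families. McNamara and van Willigenburg \cite{MvW} then conjectured that every coincidence comes from rotating factors in an iterated composition of shapes. The sufficiency of their condition was proved by Olson-Harris \cite{OH}. Its necessity is open; Jin and Li \cite{JL} have established it for shapes that differ from a ribbon by a single rectangular block.

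Work on the skew symplectic and orthogonal characters has concentrated on formulae for them. Jacobi--Trudi formulae were found by Jing, Li and Wang \cite{JLW}. Albion, Fischer, H\"ongesberg and Schreier-Aigner \cite{AFHS} proved dual Jacobi--Trudi and Lascoux--Pragacz formulae by means of lattice paths that stay on one side of a wall, and they suggested studying the universal characters defined by their determinants; see also \cite{JJLW}. We know of no earlier work on equalities among these characters, beyond the case of straight shapes. There the highest weight identifies a single character, and Rajan \cite{Raj} showed that even a product determines its factors.

The purpose of this paper is to show that the wall changes the answer. The columns whose paths cannot reach the wall, directly or through their neighbours, contribute an ordinary skew Schur polynomial. The other columns form the \emph{wall part} of the shape. Under the hypotheses stated in the next section, the wall part can be read off from the character. Rotation is no longer a symmetry, and none of the coincidences arising from compositions survives. This is true for the characters of a group of \emph{fixed} rank and for shapes with any number of columns.

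The idea is to extract from the character a quotient of two determinants which differ only at the wall. Adding one column to the shape changes this quotient by a ratio of Toeplitz minors, and the initial term of that ratio identifies the new column. This is modelled on the recovery of a Jacobi matrix from its Weyl function by a continued fraction; see \cite{GS}.

Our results have limits. We do not prove the conjecture of McNamara and van Willigenburg, and so we say nothing new about the columns away from the wall. We also leave open the resonant odd orthogonal case, the case of long columns in the other two families, and one twofold ambiguity for even orthogonal characters. In the first two of these cases further coincidences really occur.

In Section~\ref{sec:results} we give the definitions and state our results. Section~\ref{sec:minors} collects four lemmas on minors and their initial terms. The odd orthogonal characters are treated in Section~\ref{sec:odd}, and the symplectic and even orthogonal ones in Section~\ref{sec:even}. Section~\ref{sec:universal} deals with the universal characters and ends with an example.

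\section{Definitions and main results}
\label{sec:results}

Fix a positive integer $n$ and put $\x=(x_1,\dots,x_n)$ and $\x^\pm=(x_1,x_1^{-1},\dots,x_n,x_n^{-1})$. We write $l(\la)$ for the length of a partition $\la$ and $\la'$ for its conjugate. Let $\mu\subseteq\la$ be partitions and $m$ an integer with $l(\mu)\leq m$ and $l(\la)\leq n+m$, and suppose that $k\coloneqq\la_1\geq1$. Let $\chi$ be one of the characters $\sp^m_{\la/\mu}(\x)$, $\so^m_{\la/\mu}(\x)$ and $\o^m_{\la/\mu}(\x)$, and set
\[
(\tau,\nu)=(-1,0),\qquad (\tau,\nu)=(1,1),\qquad (\tau,\nu)=(1,2)
\]
respectively. We encode the shape by the strictly increasing sequences
\[
p_j\coloneqq n+m+j-\la'_j-\tfrac{\nu}{2},\qquad q_j\coloneqq m+j-\mu'_j-\tfrac{\nu}{2}\qquad(1\leq j\leq k).
\]
Their entries are non-negative. They are half-odd integers in the odd orthogonal case and integers otherwise. The $j$-th column of $\la/\mu$ has $n-(p_j-q_j)$ cells.

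Let $z_d\coloneqq e_{n-d}(\x^\pm)$, where $e_i$ is an elementary symmetric polynomial. Then $z_{-d}=z_d$, $z_n=1$ and $z_d=0$ for $\abs{d}>n$, and $z_0,\dots,z_{n-1}$ are algebraically independent. In this notation the dual Jacobi--Trudi formulae \cite[Theorem~2.1]{AFHS} read
\begin{equation}\label{eq:JT}
\chi=2^{-[q_1=0]}\det_{1\leq i,j\leq k}\big(z_{p_i-q_j}+\tau z_{p_i+q_j}\big),
\end{equation}
where $[q_1=0]$ is $1$ if $q_1=0$ and $0$ otherwise. The reader may take \eqref{eq:JT} as the definition of $\chi$. The second summand in each entry accounts for paths reflected in the wall. If it is omitted, then the determinant is the skew Schur polynomial $s_{\la/\mu}(\x^\pm)$. A column with more than $2n$ cells makes $\chi$ vanish, so we assume throughout that $\abs{p_j-q_j}\leq n$ for all $j$.

We say that columns $j$ and $j+1$ are \emph{linked} if
\[
p_{j+1}-q_j\leq n\qquad\text{and}\qquad q_{j+1}-p_j\leq n.
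\]
This means that they share a row and together meet fewer than $2n$ rows. Let $w\leq k$ be maximal such that columns $j$ and $j+1$ are linked for all $j<w$. Put $t\coloneqq1$ if $q_1>0$ and $t\coloneqq2$ if $q_1=0$. The latter happens only for even orthogonal characters with $m=l(\mu)$. We say that $\chi$ \emph{feels the wall} if
\[
t\leq w\qquad\text{and}\qquad p_1+q_t\leq n.
\]
In that case its \emph{wall part} is
\[
W\coloneqq(p_1,\dots,p_w;\,q_1,\dots,q_w),
\]
and its \emph{free part} $F$ is the skew shape formed by the remaining columns. Knowing $W$ amounts to knowing $m-l(\mu)$ together with the diagram of the first $w$ columns up to translation. If $\chi$ does not feel the wall, then $W$ is empty and $F\coloneqq\la/\mu$. We will see in Lemma~\ref{lem:split} that
\begin{equation}\label{eq:split}
\chi=\chi_W\,s_F(\x^\pm),
\end{equation}
where $\chi_W$ is \eqref{eq:JT} restricted to $1\leq i,j\leq w$, and $\chi_W\coloneqq1$ for empty $W$. Data belonging to a second character $\tilde\chi$ always carry a tilde. In particular, $\tilde m$ may differ from $m$.

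The \emph{complement} of $W$ is obtained by exchanging $p$ and $q$. This replaces a column of $c$ cells by one of $2n-c$ cells, and it transposes the matrix in \eqref{eq:JT}. The link between columns $j$ and $j+1$ is \emph{resonant} if one of the following holds:
\begin{equation}\label{eq:resonant}
p_j=q_j\ \text{ and }\ p_{j+1}\neq q_{j+1};\qquad 2p_{j+1}=q_j+q_{j+1};\qquad 2q_{j+1}=p_j+p_{j+1}.
\end{equation}
None of these can hold when $q_{j+1}\leq p_j$, that is, when the two columns together meet fewer than $n$ rows.

\begin{thm}\label{thm:odd}
Let $\chi$ and $\tilde\chi$ be skew odd orthogonal characters in $n$ variables, and suppose that the wall part of $\chi$ has no resonant link. Then $\chi=\tilde\chi$ if and only if $\tilde W$ is $W$ or its complement and $s_F(\x^\pm)=s_{\tilde F}(\x^\pm)$.
\end{thm}

There is no condition here on $n$, on the free part of $\chi$, or on $\tilde\chi$.

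If $m=l(\mu)$ and the first column is non-empty, then $q_1=\frac12$ and the character feels the wall. Complementation turns columns with fewer than $n$ cells into columns with more than $n$ cells. Hence Theorem~\ref{thm:odd} has the following consequence.

\begin{cor}\label{cor:invariant}
Consider connected skew shapes $\la/\mu$ with non-empty first column in which each column, and each pair of adjacent columns, meets fewer than $n$ rows. Two such shapes have the same character $\so^{l(\mu)}_{\la/\mu}(\x)$ only if they are translates of each other.
\end{cor}

For the other two families we need short columns. Given a positive integer $h$, we call $\chi$ \emph{$h$-short} if $p_j-q_j\geq h$ for all $j\leq k$ and, in case $\chi$ feels the wall, also
\[
p_j-q_{j+1}\geq h\quad\text{for all $j<w$}\qquad\text{and}\qquad q_t<h.
\]
If all columns have at most $c$ cells and $3c<n$, then $\chi$ is $(n-2c)$-short. Indeed, two linked columns meet at most $2c-1$ rows, and $p_1+q_t\leq n$ implies $q_t\leq c$.

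We call $\chi$ \emph{exceptional} if it feels the wall, $t=2$, and the lengths of its first two columns differ by at least $1$ and at most $\mu_1'-\mu_2'$. Only even orthogonal characters with $m=l(\mu)$ can be exceptional.

\begin{thm}\label{thm:even}
Let $\chi$ and $\tilde\chi$ be two skew symplectic or two skew even orthogonal characters in $n$ variables, both $h$-short for the same $h$. This holds in particular if all their columns have fewer than $n/3$ cells.
\begin{enumerate}
\item If $\chi$ is not exceptional, then $\chi=\tilde\chi$ if and only if $W=\tilde W$ and $s_F(\x^\pm)=s_{\tilde F}(\x^\pm)$.
\item If $\chi$ is exceptional, then the same is true provided that the first columns of the two shapes have equal length. Without this proviso, $\chi=\tilde\chi$ leaves at most one possibility for $\tilde W$ other than $W$.
\end{enumerate}
\end{thm}

The \emph{universal} skew characters are obtained by writing \eqref{eq:JT} in terms of the $e_i(\x^\pm)$ for large $n$ and replacing these by the elementary symmetric functions $e_i$. Their wall parts and free parts are defined by taking $n$ large. Thus the wall part, if there is one, is the connected component containing the first column, together with $m-l(\mu)$.

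\begin{cor}\label{cor:universal}
Two products of non-exceptional universal skew characters from the same family are equal if and only if they have the same multiset of non-empty wall parts and the products of the skew Schur functions of their free parts are equal.
\end{cor}

In particular, every equality between universal skew symplectic characters, or between universal skew odd orthogonal characters, comes from an equality between skew Schur functions by multiplying both sides by the same factor.

\section{Minors and their initial terms}
\label{sec:minors}

We first separate the wall part from the free part.

\begin{lem}\label{lem:split}
The factorisation \eqref{eq:split} holds. It remains true if $\tau$ is replaced by $-\tau$ and $q_1>0$.
\end{lem}

\begin{proof}
Suppose that $w<k$, so that columns $w$ and $w+1$ are not linked. If $p_{w+1}-q_w>n$, then the entries of the matrix in \eqref{eq:JT} vanish for $i>w\geq j$. If $q_{w+1}-p_w>n$, then they vanish for $j>w\geq i$. In both cases $p_i+q_j>n$ for all $i,j>w$. So the matrix is block triangular, and its second diagonal block is the dual Jacobi--Trudi matrix of the last $k-w$ columns. This proves the claim if $\chi$ feels the wall.

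Otherwise $w<t$ or $p_1+q_t>n$. In the first case $w=1$ and $q_1=0$, and the first block is $2z_{p_1}$. In the second case all reflected terms in the columns $j\geq t$ vanish, and for $t=2$ the first column is $(2z_{p_i})_i$. Either way $\chi=s_{\la/\mu}(\x^\pm)$.
\end{proof}

From now on we treat $z_0,\dots,z_n$ as independent indeterminates whenever we consider a quotient of two determinants of the same size. We keep the rules $z_{-d}=z_d$ and $z_d=0$ for $\abs{d}>n$. Such a quotient is homogeneous of degree zero, so it is determined by its restriction to $z_n=1$ and nothing is lost.

Give $z_d$ the \emph{weight} $\wt(z_d)\coloneqq d^2$. The \emph{initial term} $\ini(f)$ of a non-zero polynomial $f$ is the sum of its terms of least weight, and $\wt(f)$ is that weight. We extend $\ini$ multiplicatively and $\wt$ additively to rational functions. If $\wt(f)<\wt(g)$, then $\ini(f+g)=\ini(f)$.

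For a positive integer $h$, let
\[
u_d\coloneqq z_d\quad\text{if $h\leq d\leq n$},\qquad u_d\coloneqq0\quad\text{otherwise}.
\]
Let $y$ stand for $z$ or $u$. For strictly increasing sequences $A$ and $B$ of the same length, with all differences $a_i-b_j$ integral, we write $[A\,|\,B]_y\coloneqq\det(y_{a_i-b_j})$.

\begin{lem}\label{lem:initial}
If all $y_{a_i-b_i}$ are non-zero, then
\[
\ini\,[A\,|\,B]_y=\prod_i y_{a_i-b_i}.
\]
For $y=z$ and positive $a_i$ and $b_j$ with integral sums, the two determinants $\det(z_{a_i-b_j}\pm z_{a_i+b_j})$ also have this initial term.
\end{lem}

\begin{proof}
A non-zero term $\prod_iy_{a_i-\varepsilon_ib_{\pi(i)}}$, with $\pi$ a permutation and $\varepsilon_i=\pm1$, has weight
\[
\sum_ia_i^2+\sum_ib_i^2-2\sum_i\varepsilon_ia_ib_{\pi(i)}.
\]
In $[A\,|\,B]_y$ all $\varepsilon_i$ equal $1$. By the rearrangement inequality the diagonal term is then the only term of least weight. If the $a_i$ and $b_j$ are positive, then allowing $\varepsilon_i=-1$ only produces terms of larger weight.
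\end{proof}

To a pair of linked columns $j$ and $j+1$ we attach the \emph{link monomial}
\[
\sigma_j\coloneqq\frac{z_{p_{j+1}-q_j}\,z_{p_j-q_{j+1}}}{z_{p_j-q_j}\,z_{p_{j+1}-q_{j+1}}}.
\]
All four factors are non-zero, and
\begin{equation}\label{eq:positive}
\wt(\sigma_j)=2(p_{j+1}-p_j)(q_{j+1}-q_j)>0.
\end{equation}

\begin{lem}\label{lem:link}
Suppose that $(p_j,q_j)=(\tilde p_j,\tilde q_j)$ and $\sigma_j=\tilde\sigma_j$, and that the first of these two links is not resonant. Then $(p_{j+1},q_{j+1})=(\tilde p_{j+1},\tilde q_{j+1})$.
\end{lem}

\begin{proof}
Put $d=p_j-q_j$, $a=p_{j+1}-q_j$ and $b=p_j-q_{j+1}$. Then $a>d>b$ and
\[
z_d\,\sigma_j=\frac{z_az_b}{z_{a+b-d}}.
\]
The denominator cancels against $z_a$ only if $2a+b=d$, and against $z_b$ only if $a+2b=d$. These are the second and third conditions in \eqref{eq:resonant}, so there is no cancellation. Since the two monomials are equal, there is none for the other link either. Therefore
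\[
\{\abs{\tilde a},\abs{\tilde b}\}=\{\abs{a},\abs{b}\}\quad\text{as multisets},\qquad\abs{\tilde a+\tilde b-d}=\abs{a+b-d},
\]
where $\tilde a>d>\tilde b$. We must show that $(\tilde a,\tilde b)=(a,b)$.

If $d=0$, then $b=-a$ because the link is not resonant, and the claim follows at once. Otherwise we may assume $d>0$, after exchanging $p$ and $q$ in both shapes. Then $a$ and $\tilde a$ are positive.

Suppose that $\tilde a=a$. If $\tilde b\neq b$, then $\tilde b=-b\neq0$. Now $\abs{a-d-b}=\abs{a-d+b}$ gives $b(a-d)=0$, which is impossible.

Suppose that $\tilde a\neq a$. Then $\abs{b}=\tilde a>d>b$ and $\abs{\tilde b}=a>d>\tilde b$, so $\tilde a=-b$ and $\tilde b=-a$. Now $\abs{a+b+d}=\abs{a+b-d}$ gives $a+b=0$, so that $\tilde a=a$ after all.
\end{proof}

The next lemma is the mechanism behind both theorems.

\begin{lem}\label{lem:strip}
Let $W$ and $\tilde W$ be wall parts that agree in their first $t$ columns, and suppose that $W$ has no resonant link. For $t\leq r\leq w$ let $f_r$ be a rational function depending only on the first $r$ columns of $W$, and let $\tilde f_r$ be defined by the same rule for $\tilde W$. Assume that, for some non-zero term $\theta$,
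\begin{equation}\label{eq:increment}
\ini(f_{r+1}-f_r)=\theta\,\sigma_t\sigma_{t+1}\cdots\sigma_r\qquad(t\leq r<w),
\end{equation}
and that the same holds for $\tilde W$ with the same $\theta$. If $f_w=\tilde f_{\tilde w}$, then $W=\tilde W$.
\end{lem}

\begin{proof}
Suppose that the first $r\geq t$ columns agree. Then $f_r=\tilde f_r$, and hence
\[
f_w-f_r=\tilde f_{\tilde w}-\tilde f_r.
\]
By \eqref{eq:positive} the successive differences in \eqref{eq:increment} have strictly increasing weights. So the left-hand side is zero if $r=w$, and has initial term $\theta\sigma_t\cdots\sigma_r$ if $r<w$. The same applies on the right. Thus either $r=w=\tilde w$, or both wall parts continue and $\sigma_r=\tilde\sigma_r$. In the latter case columns $r+1$ agree by Lemma~\ref{lem:link}, and we proceed by induction.
\end{proof}

\section{Proof for skew odd orthogonal characters}
\label{sec:odd}

In this section all $p_j$ and $q_j$ are positive half-odd integers. Put
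\[
D^\pm_r\coloneqq\det_{1\leq i,j\leq r}\big(z_{p_i-q_j}\pm z_{p_i+q_j}\big),\qquad\rho_r\coloneqq\frac{D^+_r}{D^-_r},
\]
with $\rho_0\coloneqq1$. By Lemma~\ref{lem:initial},
\begin{equation}\label{eq:Dini}
\ini D^\pm_r=\prod_{j=1}^rz_{p_j-q_j},\qquad\text{so that}\qquad\ini\rho_r=1.
\end{equation}

The substitution $\x\mapsto-\x$ multiplies $z_d$ by $(-1)^{n-d}$. Since $2q_j$ is odd, it changes the relative sign of the two summands in each entry of \eqref{eq:JT}. Therefore
\begin{equation}\label{eq:parity}
\frac{\chi(\x)}{\chi(-\x)}=(-1)^{\abs{\la/\mu}}\rho_k.
\end{equation}
By \eqref{eq:Dini} the sign can be recognised, so $\chi$ determines $\rho_k$. By Lemma~\ref{lem:split} we have $\rho_k=\rho_w$ if $\chi$ feels the wall, and $\rho_k=1$ if it does not.

We compute the differences $\rho_{r+1}-\rho_r$ by splitting a centrally symmetric matrix into its even and odd parts. The same device underlies the known factorisations of Schur polynomials in reciprocal variables; see \cite{AF} and the references there.

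\begin{lem}\label{lem:odd}
For $0\leq r<k$ we have
\[
\rho_{r+1}-\rho_r=\frac{2\Delta_r}{D^-_rD^-_{r+1}},
\]
where
\[
\Delta_r\coloneqq\big[\,-p_r,\dots,-p_1,p_1,\dots,p_{r+1}\;\big|\;-q_{r+1},\dots,-q_1,q_1,\dots,q_r\,\big]_z.
\]
\end{lem}

\begin{proof}
Let $T=(z_{a-b})$, where $a$ runs through $\pm p_1,\dots,\pm p_{r+1}$ and $b$ through $\pm q_1,\dots,\pm q_{r+1}$, both in increasing order. Since $z_{-d}=z_d$, the matrix $T$ maps even vectors to even vectors and odd vectors to odd vectors. On these two subspaces it acts by the matrices defining $D^+_{r+1}$ and $D^-_{r+1}$. Thus $\det T=D^+_{r+1}D^-_{r+1}$.

Let $v$ be the solution of $Tv=\delta_{-p_{r+1}}$, where $\delta_a$ denotes a unit vector. Splitting the right-hand side into its even and odd parts, we find
\[
v_{q_{r+1}}=\frac12\bigg(\frac{D^+_r}{D^+_{r+1}}-\frac{D^-_r}{D^-_{r+1}}\bigg).
\]
On the other hand, $\Delta_r$ is the minor of $T$ obtained by deleting the first row and the last column. As $T$ has even size, Cramer's rule gives $v_{q_{r+1}}=-\Delta_r/\det T$. Comparing the two expressions yields
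\[
D^+_{r+1}D^-_r-D^+_rD^-_{r+1}=2\Delta_r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
The condition is sufficient by \eqref{eq:split}, since complementation does not change $\chi_W$.

For the converse, suppose first that $\chi$ feels the wall and that $0\leq r<w$. The product of the diagonal entries of the matrix defining $\Delta_r$ is
\[
z_{p_1+q_1}\prod_{j=1}^rz_{p_{j+1}-q_j}\,z_{p_j-q_{j+1}},
\]
which is non-zero. With $\sigma_0\coloneqq z_{p_1+q_1}/z_{p_1-q_1}$, Lemmas~\ref{lem:initial} and \ref{lem:odd} give
\begin{equation}\label{eq:rho}
\ini(\rho_{r+1}-\rho_r)=2\sigma_0\sigma_1\cdots\sigma_r.
\end{equation}
In particular $\rho_k=\rho_w\neq1$ and $\ini(\rho_k-1)=2\sigma_0$.

Now let $\chi=\tilde\chi$. Then $\rho_k=\tilde\rho_{\tilde k}$ by \eqref{eq:parity}. If this function is $1$, then both wall parts are empty. If not, then both are non-empty and $\sigma_0=\tilde\sigma_0$. The monomial $\sigma_0$ determines $p_1+q_1$ and $\abs{p_1-q_1}$. Complementation does not change any $\rho_r$, so we may replace $\tilde W$ by its complement if necessary and assume that $(p_1,q_1)=(\tilde p_1,\tilde q_1)$. By \eqref{eq:rho}, Lemma~\ref{lem:strip} applies with $t=1$, $f_r=\rho_r$ and $\theta=2\sigma_0$. It shows that $W=\tilde W$.

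In all cases $\chi_W=\tilde\chi_{\tilde W}$. This factor is non-zero by \eqref{eq:Dini}, and cancelling it in \eqref{eq:split} gives $s_F(\x^\pm)=s_{\tilde F}(\x^\pm)$.
\end{proof}

\section{Proof for skew symplectic and even orthogonal characters}
\label{sec:even}

When the $q_j$ are integers, the substitution $\x\mapsto-\x$ no longer detects the wall. We use a specialisation and a grading instead. Throughout this section $\chi$ is $h$-short. The two lemmas below hold for all three families.

Let $P_r\coloneqq(p_1,\dots,p_r)$ and $Q_r\coloneqq(q_1,\dots,q_r)$. For $r\geq t$ let $Q^-_r$ be the increasing sequence obtained from $Q_r$ by replacing $q_t$ with $-q_t$. Define
\[
R_r\coloneqq\frac{[P_r\,|\,Q^-_r]_u}{[P_r\,|\,Q_r]_u}.
\]
The denominator is non-zero by Lemma~\ref{lem:initial}, because $h\leq p_j-q_j\leq n$ for all $j$.

\begin{lem}\label{lem:R}
Suppose that $\chi$ feels the wall, and put
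\[
\theta\coloneqq\frac{z_{p_1+q_1}}{z_{p_1-q_1}}\quad\text{if $t=1$},\qquad\theta\coloneqq\frac{z_{p_1+q_2}\,z_{p_2}}{z_{p_1}\,z_{p_2-q_2}}\quad\text{if $t=2$}.
\]
Then $R_k=R_w$ and $\ini R_w=\theta$. Moreover,
\[
\ini(R_{r+1}-R_r)=\theta\,\sigma_t\cdots\sigma_r\qquad(t\leq r<w).
\]
\end{lem}

\begin{proof}
As in the proof of Lemma~\ref{lem:split}, the two matrices defining $R_k$ are block triangular with the same second diagonal block. Hence $R_k=R_w$.

Since $\chi$ is $h$-short and feels the wall, the numbers $p_1+q_t$, $p_{j+1}-q_j$ and $p_j-q_{j+1}$ with $j<w$ all lie in $[h,n]$. So Lemma~\ref{lem:initial} applies to each minor whose initial term we need. In particular $\ini R_t=\theta$.

Let $t\leq r<w$, and let $C$ be $Q_r$ with $q_t$ removed. Put $\alpha=-q_t$, $\beta=q_t$ and $\gamma=q_{r+1}$, so that $\alpha<\beta<\gamma$. With the columns of each minor in increasing order, the three-term Pl\"ucker relation states that
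\[
[P_{r+1}\,|\,C\alpha\gamma]_u\,[P_r\,|\,C\beta]_u-[P_{r+1}\,|\,C\beta\gamma]_u\,[P_r\,|\,C\alpha]_u=[P_{r+1}\,|\,C\alpha\beta]_u\,[P_r\,|\,C\gamma]_u.
\]
Dividing by $[P_r\,|\,Q_r]_u\,[P_{r+1}\,|\,Q_{r+1}]_u$, we obtain
\[
R_{r+1}-R_r=\frac{[P_{r+1}\,|\,-q_t,q_1,\dots,q_r]_u\;[P_r\,|\,C\gamma]_u}{[P_r\,|\,Q_r]_u\;[P_{r+1}\,|\,Q_{r+1}]_u}.
\]
The initial terms of the two minors in the numerator are
\[
z_{p_1+q_t}\prod_{j=1}^rz_{p_{j+1}-q_j}\qquad\text{and}\qquad\prod_{j<t}z_{p_j-q_j}\prod_{j=t}^rz_{p_j-q_{j+1}}.
\]
The initial term of the denominator is $\prod_{j\leq r}z_{p_j-q_j}\prod_{j\leq r+1}z_{p_j-q_j}$. The quotient is $\theta\sigma_t\cdots\sigma_r$. Finally, $\ini R_w=\ini R_t=\theta$ by \eqref{eq:positive}.
\end{proof}

We now recover $R_w$ from the character. Write $\chi$ as a polynomial in $z_0,\dots,z_{n-1}$, and let $\chi_h$ be the result of setting $z_0=\dots=z_{h-1}=0$. We grade the remaining variables by $\deg z_d\coloneqq n-d$. This grading is unrelated to the weight.

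\begin{lem}\label{lem:grading}
The polynomial $\chi_h$ has degree $L\coloneqq\abs{\la/\mu}$, and its top homogeneous component is $[P_k\,|\,Q_k]_u$. If $\chi$ does not feel the wall, then $\chi_h$ has no other non-zero component of degree greater than $L-2h$. If $\chi$ feels the wall, then the next non-zero component has degree $L-2q_t>L-2h$, and its quotient by the top component is $\tau(-1)^{t-1}R_w$.
\end{lem}

\begin{proof}
The specialisation sends $z_d$ to $u_d+u_{-d}$. For $j\geq t$ the $(i,j)$-th entry of the matrix in \eqref{eq:JT} therefore becomes
\[
u_{p_i-q_j}+u_{q_j-p_i}+\tau u_{p_i+q_j}.
\]
If $t=2$, then the first column, after division by $2$, consists of the first two summands only.

Compare the degrees of the non-zero summands with $n-p_i+q_j$. The first summand has exactly this degree. The second is non-zero only if $q_j-p_i\geq h$, and its degree is smaller by $2(q_j-p_i)\geq2h$. The degree of the third is smaller by $2q_j$. For every permutation $\pi$ we have $\sum_i(n-p_i+q_{\pi(i)})=L$. Hence the component of degree $L$ is $[P_k\,|\,Q_k]_u$, which is non-zero, and there is none of larger degree.

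If $\chi$ does not feel the wall, then $\chi=s_{\la/\mu}(\x^\pm)$ by Lemma~\ref{lem:split}. The third summands can then be omitted, and the second assertion follows.

If $\chi$ feels the wall, then $2q_t<2h$ is the smallest possible positive loss of degree. It occurs only when we take the third summand in column $t$ and the first summand in all other columns. Moving column $t$ to the front, we see that the component of degree $L-2q_t$ is $\tau(-1)^{t-1}[P_k\,|\,Q^-_k]_u$. By Lemma~\ref{lem:R} it is non-zero, and its quotient by the top component is as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Sufficiency follows from \eqref{eq:split}. For necessity let $\chi=\tilde\chi$, so that $\chi_h=\tilde\chi_h$. These polynomials are non-zero by Lemma~\ref{lem:grading}. Once we know that $W=\tilde W$, we can therefore cancel $\chi_W$ in \eqref{eq:split}, and we are done.

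By Lemma~\ref{lem:grading}, either both characters feel the wall or neither does, and we may assume the former. The same lemma gives
\[
q_t=\tilde q_{\tilde t}\qquad\text{and}\qquad(-1)^tR_w=(-1)^{\tilde t}\tilde R_{\tilde w}.
\]
The initial terms $\theta$ and $\tilde\theta$ have coefficient $1$. Hence $t=\tilde t$, $R_w=\tilde R_{\tilde w}$ and $\theta=\tilde\theta$.

The links of $W$ satisfy $q_{j+1}<p_j$, so none of them is resonant. By Lemma~\ref{lem:R} we can apply Lemma~\ref{lem:strip} with $f_r=R_r$. It shows that $W=\tilde W$ as soon as the first $t$ columns agree.

If $t=1$, then $q_1=\tilde q_1$, and $\theta=\tilde\theta$ gives $p_1=\tilde p_1$.

Let $t=2$. Then $q_1=\tilde q_1=0$ and $q_2=\tilde q_2$. With $d_1=p_1$ and $d_2=p_2-q_2$ we have
\[
\theta=\frac{z_{d_1+q_2}\,z_{d_2+q_2}}{z_{d_1}\,z_{d_2}},
\]
where all indices are positive. Record the exponent of $z_d$ in $\theta$ as the coefficient of $X^d$ in a polynomial. This polynomial is $(X^{q_2}-1)(X^{d_1}+X^{d_2})$. So $\theta=\tilde\theta$ implies that $(\tilde d_1,\tilde d_2)$ is $(d_1,d_2)$ or $(d_2,d_1)$. If it is $(d_1,d_2)$, then the first two columns agree.

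Otherwise $d_1\neq d_2$ and the two numbers are exchanged, so the first columns have different lengths. The inequalities $p_1<p_2$ and $\tilde p_1<\tilde p_2$ then give
\[
0<\abs{d_1-d_2}<q_2=\mu_1'-\mu_2'+1,
\]
which says that $\chi$ is exceptional. In this case the first two columns of $\tilde W$ are determined by those of $W$. By Lemma~\ref{lem:strip} there is at most one wall part that begins with these two columns and has the given function $R_w$.
\end{proof}

The argument also says something about skew Schur polynomials. Let $D$ be a connected skew shape, and let $D^-$ be obtained by deleting the top cell of its first column. Suppose that each column and each pair of adjacent columns of $D$ meets fewer than $N$ rows. Take the odd orthogonal family with $m=l(\mu)$, $n=N+1$ and $h=1$. Then the $u_d$ may be regarded as the elementary symmetric polynomials in $N$ variables, and $R_w=s_{D^-}/s_D$. By Lemmas~\ref{lem:R} and \ref{lem:strip}, this single quotient in $N$ variables determines $D$ among all such shapes.

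\section{Universal characters and an example}
\label{sec:universal}

The ring of symmetric functions is the polynomial ring $\mathbb{Z}[e_1,e_2,\dots]$, so it has unique factorisation. We use the theorem that the skew Schur function of a connected shape is irreducible in this ring; see \cite[Section~6]{RSvW} and the corrigendum \cite{BRvW}.

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
Choose $n$ so large that all columns involved have fewer than $n/3$ cells and all $e_i$ that occur have $i\leq n$. Since $e_1(\x^\pm),\dots,e_n(\x^\pm)$ are algebraically independent, identities between the universal characters are equivalent to identities between the corresponding characters in $n$ variables. In particular \eqref{eq:split} holds for universal characters, and so the stated condition is sufficient.

Let $W$ be a non-empty wall part, and write $\chi_W$ also for its universal character. Its top homogeneous component is the skew Schur function of a connected shape, which is irreducible. Hence $\chi_W$ is irreducible. It is not homogeneous, since by Lemma~\ref{lem:grading} its specialisation has at least two non-zero components. On the other hand, every factor of a skew Schur function is homogeneous.

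By unique factorisation, the factors $\chi_W$ on the two sides of an equality of products therefore agree up to order and sign. The signs are positive because the top components are Schur positive. Theorems~\ref{thm:odd} and \ref{thm:even} now show that the wall parts agree. Complementation cannot occur here, since all columns have fewer than $n$ cells. Cancelling the factors $\chi_W$ leaves the required equality for the free parts.
\end{proof}

We finish by showing that the hypotheses on links and column lengths cannot simply be dropped. Let $n=3$ and $m=4$, and consider the odd orthogonal characters of the shapes
\[
(3,3,3,3,2,1,1)/(2,2,1)\qquad\text{and}\qquad(3,3,3,2,2,1,1)/(3,2,1).
\]
Both free parts are empty, and the wall parts are
\[
\big(\tfrac12,\tfrac72,\tfrac{11}2;\,\tfrac32,\tfrac72,\tfrac{13}2\big)\qquad\text{and}\qquad\big(\tfrac12,\tfrac72,\tfrac{13}2;\,\tfrac32,\tfrac72,\tfrac{11}2\big).
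\]
They are neither equal nor complementary. By \eqref{eq:JT} the two characters are
\[
\det\begin{pmatrix}z_1+z_2&z_3&0\\z_2&z_0&z_3\\0&z_2&z_1\end{pmatrix}\qquad\text{and}\qquad\det\begin{pmatrix}z_1+z_2&z_3&0\\z_2&z_0&z_2\\0&z_3&z_1\end{pmatrix},
\]
and these are equal. The second link is resonant, as Theorem~\ref{thm:odd} requires. Adding $\frac12$ to every $p_j$ and $q_j$ replaces the top left entries by $z_1+\tau z_3$, and gives coincidences of the same kind between symplectic characters and between even orthogonal characters. In each case only the last column is complemented. This is an instance of the cut-transpose operation from the theory of principal minors \cite{CGGR}. We do not know whether such partial complementations account for all coincidences at resonant links.

\end{document}
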